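\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\renewcommand{\thepart}{\Roman{part}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
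\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Hochster's ideal membership problem in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that if $f_0,f_1,\ldots,f_n$ are arbitrary elements of an
  $n$-dimensional regular ring of equal characteristic zero, then
  $(f_0f_1\cdots f_n)^k \in (f_0^{k+1},f_1^{k+1},\ldots,f_n^{k+1})$ for all
  $k \ge 2(n+1)/3$.
  Hochster deduced this containment for $k \ge n$ from the
  Brian\c{c}on--Skoda theorem, and Hochster, Jeffries, KC, and Singh showed
  that his bound is optimal in positive characteristic.
  Our theorem shows that in characteristic zero it is not optimal in any
  dimension $n \ge 5$.
  We also prove that no exponent works in all dimensions: over every field of
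  characteristic zero, the containment fails for suitable polynomials when
  $n \ge k2^k$.
  In characteristic zero, failure was previously known only for $k = 1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $R$ be a Noetherian ring of dimension $n$, and let $f_0,f_1,\ldots,f_n \in R$.
Since the local cohomology module $H^{n+1}_{(f_0,\ldots,f_n)}(R)$ is zero, there
is an integer $k \ge 0$ such that
\begin{equation}\label{eq:membership}
  (f_0f_1\cdots f_n)^k \in \bigl(f_0^{k+1},f_1^{k+1},\ldots,f_n^{k+1}\bigr).
\end{equation}
If \eqref{eq:membership} holds for one value of $k$, it holds for all larger
values.

When $R$ is regular, Hochster showed that $k = n$ always suffices (see
\cite[\S1]{HJKS}).
Indeed, $(f_0f_1\cdots f_n)^n$ is integral over the $n$-th power of the ideal
$(f_0^{n+1},\ldots,f_n^{n+1})$, and therefore lies in this ideal by the
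Brian\c{c}on--Skoda theorem \cite{SB74,LS81}.
For $n = 2$, this is the well-known statement that
$f^2g^2h^2 \in (f^3,g^3,h^3)$ for any three polynomials in two variables.

Hochster, Jeffries, KC, and Singh \cite{HJKS} studied whether the exponent
$k = n$ can be lowered.
They showed that it cannot in positive characteristic: for every $n \ge 2$ and
suitable primes $p$, there are forms in $\FF_p[x_1,\ldots,x_n]$ for which
\eqref{eq:membership} fails with $k = n-1$ \cite[Example 5.2]{HJKS}.
These examples come from the relation $(x_1+\cdots+x_n)^p = x_1^p+\cdots+x_n^p$.
In characteristic zero, they showed that $k = 1$ suffices for general forms of a
fixed degree \cite[Theorem 2.1]{HJKS}, but not for all forms when $n \ge 2$
\cite[Examples 3.4 and 3.6]{HJKS}.\medskip

Let $\kappa(n)$ be the least $k$ such that \eqref{eq:membership} holds for all
choices of the $f_i$ in all regular $\QQ$-algebras of dimension $n$.
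The results above say that
\[
  2 \le \kappa(n) \le n \qquad \text{for all } n \ge 2,
\]
and we know of no earlier improvement of either inequality for any $n$.
This leaves open both extremes: Hochster's bound could be optimal in
characteristic zero, or a single exponent could work in every dimension.
The first undecided case, that of four forms of equal degree in
$\CC[x_1,x_2,x_3]$, is \cite[Question 3.7]{HJKS}.
In this paper, we rule out both extremes.

\subsection{Main theorem}
Our main theorem lowers Hochster's exponent by about one third.
It makes no homogeneity or genericity assumption on the $f_i$.

\begin{alphthm}\label{thm:main}
  Let $R$ be a regular ring containing $\QQ$ of dimension at most $n$, and let
  $f_0,f_1,\ldots,f_n \in R$.
  Then, for every integer $k \ge \frac{2}{3}(n+1)$, we have
  \[
    (f_0f_1\cdots f_n)^k \in \bigl(f_0^{k+1},f_1^{k+1},\ldots,f_n^{k+1}\bigr).
  \]
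\end{alphthm}

For $n \ge 5$ we may take $k = n-1$.
Thus, the $n$-variable version of \cite[Question 3.7]{HJKS} has an affirmative
answer for all $n \ge 5$.

Theorem \ref{thm:main} differs from the Brian\c{c}on--Skoda theorem in two ways.
It is false in positive characteristic, by the examples above.
It is also false for rational singularities, where the Brian\c{c}on--Skoda
theorem still holds \cite{LT81}.
For example, the $n$-dimensional ring
$\CC[z_0,\ldots,z_n]/(z_0^n+\cdots+z_n^n)$ has rational singularities, and in
this ring $(z_0\cdots z_n)^{n-1} \notin (z_0^n,\ldots,z_n^n)$.

\subsection{A generalization and a lower bound}
We deduce Theorem \ref{thm:main} from a statement in which the exponents may
differ from each other.

\begin{alphthm}\label{thm:mixed}
  Let $R$ be a regular ring containing $\QQ$ of dimension at most $n$, and let
  $f_0,f_1,\ldots,f_n \in R$.
  Let $k_0,k_1,\ldots,k_n \ge 4$ be integers such that
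  $\sum_{i=0}^n 1/k_i \le 3/2$.
  Then, we have
  \begin{equation}\label{eq:mixed}
    f_0^{k_0}f_1^{k_1}\cdots f_n^{k_n} \in
    \bigl(f_0^{k_0+1},f_1^{k_1+1},\ldots,f_n^{k_n+1}\bigr).
  \end{equation}
\end{alphthm}

For comparison, Hochster's argument gives \eqref{eq:mixed} when
$\sum_i 1/(k_i+1) \le 1$.\medskip

In the opposite direction, we show that the exponent must grow with the
dimension, even for forms of equal degree.

\begin{alphthm}\label{thm:lower}
  Let $\FF$ be a field of characteristic zero, and let $k \ge 1$ be an integer.
  \begin{enumerate}[label=$(\roman*)$,ref=\roman*]
    \item\label{thm:lowerpoly}
      Suppose that $n \ge k2^k$, or that $k = 2$ and $n \ge 4$.
      Then, there exist $f_0,f_1,\ldots,f_n \in \FF[x_1,\ldots,x_n]$ such that
      \[
        (f_0f_1\cdots f_n)^k \notin
        \bigl(f_0^{k+1},f_1^{k+1},\ldots,f_n^{k+1}\bigr).
      \]
    \item\label{thm:lowerforms}
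      If $\FF$ is algebraically closed and $n \ge k(k+2)2^k$, then the $f_i$ can
      be chosen to be forms of the same degree.
  \end{enumerate}
\end{alphthm}

Together, Theorems \ref{thm:main} and \ref{thm:lower} give
\[
  \log_2 n - \log_2\log_2 n < \kappa(n) \le
  \biggl\lceil \frac{2(n+1)}{3} \biggr\rceil
  \qquad \text{for all } n \ge 2.
\]
We do not determine the order of growth of $\kappa(n)$.
We also do not decide whether Hochster's bound is optimal in the two remaining
dimensions, where the possibilities are now $\kappa(3) \in \{2,3\}$ and
$\kappa(4) \in \{3,4\}$.
In particular, \cite[Question 3.7]{HJKS} remains open in three variables.

\subsection{Discussion of proof strategies}
The upper and lower bounds are proved by unrelated methods.

\subsubsection{The upper bound via Wronskians}
We first describe the argument when the $f_i$ are forms of degree $e$ in
$\CC[x_1,\ldots,x_n]$ and $f_1,\ldots,f_n$ is a regular sequence.
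Suppose that \eqref{eq:membership} fails.
As in \cite[Proposition 5.1]{HJKS}, Gorenstein duality produces a relation
\begin{equation}\label{eq:relation}
  t_0+t_1+\cdots+t_n = 0, \qquad t_i \in \bigl(f_i^{k+1}\bigr),
\end{equation}
among forms of degree less than $(n+1)e$.
Viewed as a syzygy on $f_0,\ldots,f_n$, this relation is not a Koszul boundary.
Differentiating \eqref{eq:relation} gives a second syzygy on
$f_0^k,\ldots,f_n^k$, and the exterior product of the two syzygies is a Koszul
$2$-cycle.
The second Koszul homology of these elements vanishes, and hence
\[
  t_j\frac{\partial t_i}{\partial x_r} - t_i\frac{\partial t_j}{\partial x_r}
  \in f_i^kf_j^k \cdot \bigl(f_0^k,\ldots,f_n^k\bigr).
\]
The left-hand side has degree less than $2(n+1)e$, while the ideal on the right
is generated in degree $3ke$.
If $3k \ge 2(n+1)$, then all of these Wronskians are zero.
In characteristic zero, this makes the $t_i$ scalar multiples of a single form,
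and such a relation is a Koszul boundary after all.\medskip

Over a local ring, we replace the degree by the orders of vanishing along the
prime divisors of a blowup $Y \to \Spec(R)$.
The Wronskians no longer vanish, and we proceed as follows.
\begin{enumerate}
  \item We single out the divisors along which some $t_i$ vanishes to low order.
    The Wronskian estimate shows that the map $[t_0:\cdots:t_n]$ is constant, to
    high order, along each of them.
  \item Near each connected component of the union of these divisors, we use
    this constant value to write the relation as a Koszul boundary plus a small
    error.
  \item The errors lie in an exact subcomplex of the Koszul complex on $Y$.
    Modulo this subcomplex, the local boundaries glue.
\end{enumerate}
Comparing the degree of a Wronskian with its divisibility is the idea behind the
theorem of Stothers and Mason \cite{Sto81,Mas84}.
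Derivatives and products of Koszul cycles were used together, for a different
purpose, by Herzog and Huneke \cite{HH13}.
The exact subcomplex is a weighted form of the Skoda complex of Ein and
Lazarsfeld \cite{EL99}.
Exact complexes of this kind on a blowup also underlie the proofs of
Brian\c{c}on--Skoda theorems by Lipman and Teissier \cite{LT81} and by Ma,
McDonald, R.G., and Schwede \cite{MMRS}.

\subsubsection{The lower bound via doubling}
To prove Theorem \ref{thm:lower}, we look for a system of parameters
$h_1,\ldots,h_N$ and a form $g \notin (h_1,\ldots,h_N)$ whose square lies in
$(h_1^{k+1},\ldots,h_N^{k+1})$.
In one variable, it is easy to arrange that $g^{k+2}$ lies in the latter ideal.
We then take a copy $g'$ of $g$ in new variables and replace $g$ by
$g^2+cgg'+g'^2$.
A suitable constant $c$ lowers the required power by one, and so $k$ repetitions
bring it down to two.
The amplification of one cancelled coefficient by iteration is similar in spirit
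to R\'enyi's construction of polynomials with sparse squares \cite{Ren47}.

\subsection{Outline}
In \S\ref{sect:prelims}, we reduce Theorem \ref{thm:mixed} to a statement about
syzygies over a power series ring.
Part \ref{part:upper} contains the upper bound.
The Wronskian estimates are in \S\ref{sect:wronskians}, the Skoda complex is in
\S\ref{sect:skoda}, and the proofs of Theorems \ref{thm:main} and
\ref{thm:mixed} are in \S\ref{sect:upperproof}.
Part \ref{part:lower}, which can be read on its own, contains the doubling
construction (\S\ref{sect:triples}) and the proof of Theorem \ref{thm:lower}
(\S\ref{sect:lowerproof}).

\subsection*{Conventions}
Rings are commutative and Noetherian.
A form is a homogeneous polynomial.
Valuations take the value $\infty$ on $0$.

\section{Preliminaries}\label{sect:prelims}
\subsection{Koszul complexes}
For elements $f_0,\ldots,f_n$ of a ring $R$, we denote by $K_\bullet(f)$ their
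Koszul complex.
It is the exterior algebra on a basis $e_0,\ldots,e_n$, with the differential
determined by $d(e_i) = f_i$ and the Leibniz rule.
For a subset $A \subseteq \{0,\ldots,n\}$, we write $e_A$ for the corresponding
basis element and set $f_A = \prod_{i \in A} f_i$.
We use the following facts from \cite[\S1.6]{BH98}.
A product of cycles is a cycle.
If $(f_0,\ldots,f_n)$ is a proper ideal of grade $n$, then
$H_q(K_\bullet(f)) = 0$ for all $q \ge 2$.

\subsection{Reductions for the upper bound}
Throughout Part \ref{part:upper}, we work in the following setting.

\begin{notation}\label{notation:syzygy}
  Let $\FF$ be an algebraically closed field of characteristic zero, and let
  $R = \FF[[x_1,\ldots,x_n]]$ with $n \ge 1$ and maximal ideal $\fm$.
  Write $\partial_r = \partial/\partial x_r$.
  Let $f_0,\ldots,f_n \in \fm$ be nonzero elements generating an $\fm$-primary
  ideal, and let $k_0,\ldots,k_n \ge 4$ be integers such that
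  \[
    \sigma \coloneqq \sum_{i=0}^n \frac{1}{k_i} \le \frac{3}{2}.
  \]
  Let $t_i \in (f_i^{k_i+1})$ be elements, not all zero, such that
  $t_0+\cdots+t_n = 0$.
  We set
  \[
    J = \bigl(f_0^{k_0},\ldots,f_n^{k_n}\bigr), \qquad
    \ft = (t_0,\ldots,t_n), \qquad
    z = \sum_{i=0}^n \frac{t_i}{f_i}\,e_i \in K_1(f).
  \]
  Note that $z$ is a cycle.
\end{notation}

The last two steps in the proof below follow \cite{HJKS}.

\begin{lemma}[{cf.\ \cite[Lemma 3.3 and Proposition 5.1]{HJKS}}]
  \label{lem:reduction}
  To prove Theorem \ref{thm:mixed}, it is enough to show that in the setting of
  Notation \ref{notation:syzygy}, the cycle $z$ is always a boundary in
  $K_\bullet(f)$.
\end{lemma}
\begin{proof}
  Suppose we are given a counterexample to Theorem \ref{thm:mixed}.

  \begin{step}
    We may assume that $R = \FF[[x_1,\ldots,x_n]]$ with $\FF$ algebraically
    closed and $n \ge 1$.
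  \end{step}
  The containment \eqref{eq:mixed} fails after localizing at some maximal ideal,
  so we may assume that $(R,\fm)$ is local.
  The $f_i$ are then nonzero elements of $\fm$, since otherwise \eqref{eq:mixed}
  is trivial.
  In particular, $m \coloneqq \dim(R)$ is positive.
  The containment for $f_0,\ldots,f_m$ implies the one for $f_0,\ldots,f_n$, and
  $k_0,\ldots,k_m$ satisfy the hypotheses of the theorem.
  We may therefore assume that $m = n$.
  By the Cohen structure theorem, $\widehat{R} \cong L[[x_1,\ldots,x_n]]$ for a
  field $L$.
  If $\FF$ is an algebraic closure of $L$, then $R \to \FF[[x_1,\ldots,x_n]]$ is
  faithfully flat, and hence \eqref{eq:mixed} still fails in the larger ring.

  \begin{step}
    We may also assume that $f_1,\ldots,f_n$ is a system of parameters.
  \end{step}
  By the Krull intersection theorem, \eqref{eq:mixed} fails in $R/\fm^N$ for some
  $N \ge 1$.
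  Thus, we are free to change the $f_i$ by elements of $\fm^N$.
  By the coset form of prime avoidance, we can do so successively for
  $i = 1,\ldots,n$ in such a way that $f_i$ lies in no minimal prime of
  $(f_1,\ldots,f_{i-1})$.

  \begin{step}
    There are elements $t_i$ as in Notation \ref{notation:syzygy} for which $z$
    is not a boundary.
  \end{step}
  The ring $B = R/(f_1^{k_1+1},\ldots,f_n^{k_n+1})$ is Artinian and Gorenstein,
  so each of its ideals is equal to its double annihilator.
  Set $P = f_0^{k_0}\cdots f_n^{k_n}$.
  Since $P \notin f_0^{k_0+1}B$, there exists $a \in R$ such that
  $af_0^{k_0+1} = 0$ and $aP \ne 0$ in $B$.
  Set $t_0 = af_0^{k_0+1}$, which is nonzero in $R$.
  The first condition on $a$ gives elements $t_i \in (f_i^{k_i+1})$ for
  $i \ge 1$ such that $t_0+\cdots+t_n = 0$.

  The coefficient of $e_0$ in any boundary in $K_1(f)$ lies in
  $(f_1,\ldots,f_n)$.
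  If $z$ were a boundary, we would therefore have
  $af_0^{k_0} \in (f_1,\ldots,f_n)$.
  Multiplying by $f_1^{k_1}\cdots f_n^{k_n}$ would give $aP = 0$ in $B$, a
  contradiction.
\end{proof}

\part{The upper bound via Wronskians}\label{part:upper}

\section{Wronskians along exceptional divisors}\label{sect:wronskians}
In this section, we show that the ratios $t_i/t_j$ are constant along every
divisor on which some $t_i$ vanishes to low order.
We begin by fixing a birational model.

\begin{notation}\label{notation:blowup}
  In the setting of Notation \ref{notation:syzygy}, Hironaka's principalization
  theorem \cite{Hir64} gives a projective birational morphism
  $\pi\colon Y \to \Spec(R)$, composed of blowups along regular centers, such
  that $Y$ is regular and integral and the ideals $J\cO_Y$ and $\ft\cO_Y$ are
  invertible.
  The sections $t_0,\ldots,t_n$ generate $\ft\cO_Y$, and so they define a
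  morphism
  \[
    \tau = [t_0:t_1:\cdots:t_n]\colon Y \longrightarrow \PP^n_\FF.
  \]
  For a prime divisor $E$ on $Y$ with valuation $v_E$, we set
  \[
    \varphi(E) = v_E(J) = \min_i\bigl\{k_i\,v_E(f_i)\bigr\}
    \qquad \text{and} \qquad
    \delta_i(E) = v_E(f_i) - \frac{\varphi(E)}{k_i} \ge 0.
  \]
  When $E$ is understood, we write $v$, $\varphi$, and $\delta_i$.
  Since $J$ is $\fm$-primary, we have $\varphi(E) > 0$ if and only if
  $\pi(E) = \{\fm\}$.
  There are finitely many such $E$.
\end{notation}

\subsection{Divisibility of Wronskians}
The following lemma is where we use that the number of elements exceeds the
dimension by exactly one.

\begin{lemma}\label{lem:wronskian}
  For all $i$, $j$, and $r$, we have
  $t_j\,\partial_rt_i - t_i\,\partial_rt_j \in f_i^{k_i}f_j^{k_j}J$.
\end{lemma}
\begin{proof}
  We may assume that $i \ne j$.
  Set $g_l = f_l^{k_l}$.
  Since $t_l \in (f_l^{k_l+1})$, both $t_l$ and $\partial_rt_l$ are divisible by
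  $g_l$.
  Since $\sum_l t_l = \sum_l \partial_rt_l = 0$, the elements
  \[
    w = \sum_{l=0}^n \frac{t_l}{g_l}\,e_l \qquad \text{and} \qquad
    w' = \sum_{l=0}^n \frac{\partial_rt_l}{g_l}\,e_l
  \]
  are cycles in $K_1(g)$, and hence $w \wedge w'$ is a cycle in $K_2(g)$.
  The ideal $J = (g_0,\ldots,g_n)$ has grade $n$, so $w \wedge w'$ is a boundary.
  All of its coefficients therefore lie in $J$.
  The coefficient of $e_j \wedge e_i$ is
  $(t_j\,\partial_rt_i - t_i\,\partial_rt_j)/(g_ig_j)$.
\end{proof}

\subsection{Derivatives and valuations}
The next lemma replaces the fact that a nonconstant rational function has a
nonzero partial derivative.
It is false in positive characteristic.

\begin{lemma}\label{lem:derivative}
  Let $E$ be a prime divisor on $Y$ such that $\pi(E) = \{\fm\}$.
  Let $u \in \Frac(R)$ be a nonzero element such that $v(u) \ge 0$, and suppose
  that the image $\bar{u}$ of $u$ in the function field of $E$ does not lie in
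  $\FF^\times$.
  Then, $v(\partial_ru) < v(u)$ for some $r$.
\end{lemma}
\begin{proof}
  Let $V$ be the completion of the discrete valuation ring $\cO_{Y,E}$.
  In equal characteristic zero, every subfield of a complete local ring is
  contained in a coefficient field.
  We can therefore write $V = L[[\varpi]]$ with $\FF \subseteq L$.

  We choose an $\FF$-derivation $\theta$ of $L((\varpi))$ as follows.
  If $v(u) > 0$, let $\theta = \varpi\,\partial/\partial\varpi$.
  If $v(u) = 0$, then $\bar{u} \in L$ does not lie in $\FF$, and hence is
  transcendental over $\FF$.
  As the characteristic is zero, there is an $\FF$-derivation of $L$ sending
  $\bar{u}$ to $1$, and we let $\theta$ act by this derivation on coefficients.
  In both cases, we have
  \[
    v(\theta u) = v(u) \qquad \text{and} \qquad
    v(\theta w) \ge v(w) \quad \text{for all } w \in L((\varpi)).
  \]

  The two maps $w \mapsto \theta w$ and
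  $w \mapsto \sum_r (\partial_rw)(\theta x_r)$ are $\FF$-derivations $R \to V$.
  They agree on polynomials, and both send $\fm^{N+1}$ into $\varpi^NV$ for
  every $N$.
  They are therefore equal on $R$, and hence on $\Frac(R)$.
  Since $v(\theta x_r) \ge v(x_r) > 0$ for all $r$, we obtain
  \[
    v(u) = v(\theta u) \ge \min_r\bigl\{v(\partial_ru) + v(\theta x_r)\bigr\}
    > \min_r\bigl\{v(\partial_ru)\bigr\}.\qedhere
  \]
\end{proof}

Combining the two lemmas gives our basic estimate.

\begin{proposition}\label{prop:estimate}
  Let $E$ be a prime divisor on $Y$ such that $\pi(E) = \{\fm\}$.
  Let $i$ and $j$ be indices such that $t_j \ne 0$ and $v(t_i) \ge v(t_j)$.
  Let $c \in \FF$, and suppose that the image of $t_i/t_j - c$ in the function
  field of $E$ does not lie in $\FF^\times$.
  Then, we have
  \[
    v(t_j) + v(t_i - ct_j) > 2\sigma\varphi + 4\delta_i + 4\delta_j.
  \]
\end{proposition}
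\begin{proof}
  Set $u = t_i/t_j - c$.
  If $u = 0$, then the left-hand side is infinite.
  Otherwise, choose $r$ as in Lemma \ref{lem:derivative}.
  Since $t_j^2\,\partial_ru = t_j\,\partial_rt_i - t_i\,\partial_rt_j$, Lemma
  \ref{lem:wronskian} gives
  \begin{align*}
    v(t_j) + v(t_i - ct_j) = v(t_j^2u) &> v(t_j^2\,\partial_ru)\\
    &\ge k_iv(f_i) + k_jv(f_j) + \varphi
    = 3\varphi + k_i\delta_i + k_j\delta_j.
  \end{align*}
  It remains to note that $3 \ge 2\sigma$ and $k_i,k_j \ge 4$.
\end{proof}

\subsection{Deficient divisors}
We now say what it means to vanish to low order.

\begin{definition}\label{def:deficient}
  Let $E$ be a prime divisor on $Y$.
  An index $i$ is \textsl{deficient at $E$} if
  \[
    v_E(t_i) < \sigma\varphi(E) + 2\delta_i(E).
  \]
  The divisor $E$ is \textsl{deficient} if some index is deficient at $E$.
\end{definition}

\begin{proposition}\label{prop:constant}
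  Let $E$ be a deficient divisor.
  Then, $\pi(E) = \{\fm\}$, and $\tau(E)$ is a single $\FF$-point
  $[c_0:\cdots:c_n]$.
  Moreover, $c_0+\cdots+c_n = 0$, and $c_l \ne 0$ for every index $l$ that is
  deficient at $E$.
\end{proposition}
\begin{proof}
  If $\varphi = 0$, then $v(t_i) \ge (k_i+1)v(f_i) \ge 2\delta_i$ for all $i$,
  and no index is deficient.
  Thus, $\varphi > 0$ and $\pi(E) = \{\fm\}$.

  Let $l$ be deficient at $E$.
  Then, $t_l \ne 0$ and
  \begin{equation}\label{eq:twice}
    2v(t_l) < 2\sigma\varphi + 4\delta_l.
  \end{equation}
  Suppose that $v(t_j) < v(t_l)$ for some $j$.
  Then, $t_l/t_j$ vanishes on $E$, and Proposition \ref{prop:estimate} with
  $c = 0$ gives
  $2v(t_l) > v(t_j) + v(t_l) > 2\sigma\varphi + 4\delta_l$.
  This contradicts \eqref{eq:twice}.
  Hence $v(t_i) \ge v(t_l)$ for all $i$.

  Let $c_i$ be the image of $t_i/t_l$ in the function field of $E$.
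  If $c_i \notin \FF$, then $v(t_i) = v(t_l)$, and Proposition
  \ref{prop:estimate} applied to $t_i/t_l$ with $c = 0$ again contradicts
  \eqref{eq:twice}.
  Thus, every $c_i$ lies in $\FF$.
  The morphism $\tau$ sends the generic point of $E$, and hence all of $E$, to
  the closed point $[c_0:\cdots:c_n]$, where $c_l = 1$.
  Finally, $\sum_i c_i = 0$ because $\sum_i t_i = 0$.
\end{proof}

\section{A weighted Skoda complex}\label{sect:skoda}
We keep Notation \ref{notation:syzygy} and Notation \ref{notation:blowup}, and
set $\cK_\bullet = K_\bullet(f) \otimes_R \cO_Y$.
The subcomplex defined below is a variant of the complex in \cite{EL99}, in which
$f_i$ has weight $1/k_i$.

\begin{definition}\label{def:skoda}
  For $A \subseteq \{0,\ldots,n\}$, let $\cS_A$ be the sheaf whose sections over
  a nonempty open set $U \subseteq Y$ are the elements $u \in \Frac(R)$ such that
  \begin{equation}\label{eq:skodaone}
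    v_E(u) \ge \sum_{i \notin A} \frac{\varphi(E)}{k_i}
  \end{equation}
  for every prime divisor $E$ meeting $U$.
  An equivalent form of this inequality is
  \begin{equation}\label{eq:skodatwo}
    v_E(uf_A) \ge \sigma\varphi(E) + \sum_{i \in A} \delta_i(E).
  \end{equation}
  Since $Y$ is normal, \eqref{eq:skodaone} shows that $\cS_A \subseteq \cO_Y$.
  We set
  $\cS_q = \bigoplus_{\lvert A \rvert = q} \cS_A\,e_A \subseteq \cK_q$.
\end{definition}

\begin{lemma}\label{lem:exact}
  The sheaves $\cS_q$ form an exact subcomplex $\cS_\bullet$ of $\cK_\bullet$.
\end{lemma}
\begin{proof}
  Since $v_E(f_i) \ge \varphi(E)/k_i$ for all $E$, we have
  $f_i\cS_A \subseteq \cS_{A - \{i\}}$ for $i \in A$.
  Thus, $\cS_\bullet$ is a subcomplex.

  Let $Y_i$ be the open set on which $f_i^{k_i}$ generates $J\cO_Y$.
  These sets cover $Y$ because $J\cO_Y$ is invertible.
  If $E$ meets $Y_i$, then $v_E(f_i) = \varphi(E)/k_i$.
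  Hence $f_i^{-1}\cS_A \subseteq \cS_{A \cup \{i\}}$ on $Y_i$ for $i \notin A$.
  The map $\eta(w) = f_i^{-1}e_i \wedge w$ therefore preserves
  $\cS_\bullet\rvert_{Y_i}$.
  By the Leibniz rule, $d\eta + \eta d$ is the identity, so $\cS_\bullet$ is
  exact on $Y_i$.
\end{proof}

As a result, Koszul boundaries can be detected modulo $\cS_\bullet$.

\begin{proposition}\label{prop:detect}
  Set $\cQ_\bullet = \cK_\bullet/\cS_\bullet$.
  The map of complexes $K_\bullet(f) \to \Gamma(Y,\cQ_\bullet)$ is injective on
  homology.
\end{proposition}
\begin{proof}
  A projective birational morphism $\pi$ between excellent regular schemes
  satisfies $R^q\pi_*\cO_Y = 0$ for $q > 0$ (see \cite{Hir64} and
  \cite[Theorem 1.1]{CR15}).
  Since also $\Gamma(Y,\cO_Y) = R$, the map $R \to \RR\Gamma(Y,\cO_Y)$ is a
  quasi-isomorphism.
  As $K_\bullet(f)$ is a bounded complex of finite free modules, the first map in
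  \[
    K_\bullet(f) \longrightarrow \RR\Gamma(Y,\cK_\bullet) \longrightarrow
    \RR\Gamma(Y,\cQ_\bullet)
  \]
  is a quasi-isomorphism.
  So is the second, by Lemma \ref{lem:exact}.
  The composition factors through $\Gamma(Y,\cQ_\bullet)$, and the claim follows.
\end{proof}

\section{Proof of the upper bound}\label{sect:upperproof}
We first construct an approximate primitive for $z$ near the deficient divisors.
Let $G \subseteq Y$ be the union of these divisors.
There are finitely many of them by Proposition \ref{prop:constant}, so $G$ is
closed and has finitely many connected components.

\begin{proposition}\label{prop:local}
  Let $G_\alpha$ be a connected component of $G$.
  There exist an open set $U_\alpha \subseteq Y$ such that
  $U_\alpha \cap G = G_\alpha$ and a section $b_\alpha \in \Gamma(U_\alpha,\cK_2)$
  with the following properties:
  \begin{enumerate}[label=$(\roman*)$,ref=\roman*]
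    \item\label{prop:localaway}
      The restriction of $b_\alpha$ to $U_\alpha - G$ is a section of $\cS_2$.
    \item\label{prop:localerror}
      The difference $z - db_\alpha$ is a section of $\cS_1$ over $U_\alpha$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Proposition \ref{prop:constant}, the image $\tau(G_\alpha)$ is a finite set
  of $\FF$-points.
  It is connected, and hence is one point $[c_0:\cdots:c_n]$ with
  $\sum_i c_i = 0$.
  After scaling, we fix an index $j$ such that $c_j = 1$.
  Let $U_\alpha$ be the set of points of $Y - (G - G_\alpha)$ at which $t_i$
  generates $\ft\cO_Y$ for every $i$ with $c_i \ne 0$.
  This set is open, and $U_\alpha \cap G = G_\alpha$.
  For every prime divisor $E$ meeting $U_\alpha$, we have
  \begin{equation}\label{eq:samevalue}
    v(t_i) = v(t_j) \qquad \text{whenever } c_i \ne 0.
  \end{equation}
  Now set
  \[
    b_\alpha = \sum_{i \ne j} \frac{c_it_j}{f_if_j}\,e_j \wedge e_i.
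  \]
  Each $t_l$ is divisible by $f_l^2$.
  If $c_i \ne 0$, then \eqref{eq:samevalue} therefore gives
  \[
    v(t_j) = \tfrac{1}{2}\bigl(v(t_i) + v(t_j)\bigr) \ge v(f_i) + v(f_j)
  \]
  for every $E$ meeting $U_\alpha$.
  Since $Y$ is normal, the coefficients of $b_\alpha$ are regular on
  $U_\alpha$.\smallskip

  For $(\ref{prop:localaway})$, let $E$ be a prime divisor meeting
  $U_\alpha - G$.
  No index is deficient at $E$.
  If $c_i \ne 0$, then \eqref{eq:samevalue} gives
  \[
    v(c_it_j) = \tfrac{1}{2}\bigl(v(t_i) + v(t_j)\bigr) \ge
    \sigma\varphi + \delta_i + \delta_j.
  \]
  This is condition \eqref{eq:skodatwo} for the coefficient of
  $e_j \wedge e_i$.\smallskip

  For $(\ref{prop:localerror})$, we use $d(e_j \wedge e_i) = f_je_i - f_ie_j$ and
  $\sum_{i \ne j} c_i = -1$ to compute
  \[
    db_\alpha = \sum_{i=0}^n \frac{c_it_j}{f_i}\,e_i,
    \qquad \text{and hence} \qquad
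    z - db_\alpha = \sum_{i \ne j} \frac{t_i - c_it_j}{f_i}\,e_i.
  \]
  By \eqref{eq:skodatwo}, we need to show that
  \begin{equation}\label{eq:error}
    v(t_i - c_it_j) \ge \sigma\varphi + \delta_i
  \end{equation}
  for every $i \ne j$ and every prime divisor $E$ meeting $U_\alpha$.

  Suppose first that $i$ is not deficient at $E$.
  Then, $v(t_i) \ge \sigma\varphi + 2\delta_i$.
  By \eqref{eq:samevalue}, the element $c_it_j$ is either zero or has the same
  value as $t_i$, and \eqref{eq:error} follows.

  Suppose instead that $i$ is deficient at $E$.
  Then, $E$ lies in $G$ and meets $U_\alpha$, so $E \subseteq G_\alpha$.
  By Proposition \ref{prop:constant}, we have $\pi(E) = \{\fm\}$ and $c_i \ne 0$.
  Thus, $v(t_j) = v(t_i) < \sigma\varphi + 2\delta_i$.
  The function $t_i/t_j - c_i$ vanishes on $E$, and so Proposition
  \ref{prop:estimate} gives
  \[
    v(t_i - c_it_j) > 2\sigma\varphi + 4\delta_i - v(t_j)
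    > \sigma\varphi + 2\delta_i.
  \]
  This proves \eqref{eq:error} in both cases.
\end{proof}

We can now glue these sections to prove Theorems \ref{thm:mixed} and
\ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
  By Lemma \ref{lem:reduction}, we need to show that the cycle $z$ in Notation
  \ref{notation:syzygy} is a boundary.
  The open set $Y - G$ and the open sets $U_\alpha$ from Proposition
  \ref{prop:local} cover $Y$.
  Consider the zero section of $\cQ_2$ on $Y - G$, and the image of $b_\alpha$ in
  $\cQ_2$ on each $U_\alpha$.
  The intersection of two distinct members of the cover is disjoint from $G$.
  By Proposition \ref{prop:local}$(\ref{prop:localaway})$, both sections vanish
  on such an intersection.
  The sections therefore glue to an element $\bar{b} \in \Gamma(Y,\cQ_2)$.

  Let $\bar{z}$ be the image of $z$ in $\Gamma(Y,\cQ_1)$.
  On each $U_\alpha$, we have $d\bar{b} = \bar{z}$ by Proposition
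  \ref{prop:local}$(\ref{prop:localerror})$.
  A prime divisor meeting $Y - G$ is not deficient, and hence satisfies
  $v(t_i) \ge \sigma\varphi + \delta_i$ for all $i$.
  By \eqref{eq:skodatwo}, we have $\bar{z} = 0 = d\bar{b}$ on $Y - G$.
  Thus, $\bar{z} = d\bar{b}$ on all of $Y$, and $z$ is a boundary by Proposition
  \ref{prop:detect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  If $k \ge 4$, we apply Theorem \ref{thm:mixed} with every $k_i$ equal to $k$.
  If $k \le 3$, then the inequality $3k \ge 2(n+1)$ forces $n \le k$, and
  Hochster's bound applies.
\end{proof}

\part{The lower bound via doubling}\label{part:lower}

\section{Forms with a small order of nilpotence}\label{sect:triples}
Throughout Part \ref{part:lower}, we fix an integer $k \ge 1$ and a field $\FF$
of characteristic zero.
We use repeatedly that if $\fa \subseteq S$ and $\fa' \subseteq S'$ are ideals in
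polynomial rings over $\FF$ in disjoint sets of variables, then
\[
  (S \otimes_\FF S')/(\fa+\fa') \cong S/\fa \otimes_\FF S'/\fa'.
\]
In particular, if $u \notin \fa$ and $u' \notin \fa'$, then
$uu' \notin \fa+\fa'$.

\subsection{Definition and examples}
\begin{definition}\label{def:triple}
  Let $s \ge 2$ be an integer.
  A \textsl{$(k,s)$-triple of dimension $N$} consists of a polynomial ring $S$
  over $\FF$ in $N$ variables, a homogeneous system of parameters
  $h_1,\ldots,h_N$ of $S$, and a form $g \in S$ such that
  \[
    g \notin (h_1,\ldots,h_N) \qquad \text{and} \qquad
    g^s \in \bigl(h_1^{k+1},\ldots,h_N^{k+1}\bigr).
  \]
\end{definition}

\begin{example}\label{ex:onevariable}
  In $\FF[x]$, set $h_1 = x^{k+2}$ and $g = x^{k+1}$.
  Since $g^{k+2} = h_1^{k+1}$, this is a $(k,k+2)$-triple of dimension $1$.
\end{example}

\begin{example}\label{ex:tetrahedral}
  In $\FF[x,y]$, consider the tetrahedral forms
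  \[
    h_1 = x(x^3+8y^3), \qquad h_2 = y(x^3-y^3), \qquad
    g = x^6-20x^3y^3-8y^6.
  \]
  The forms $h_1$ and $h_2$ are coprime, and we have the classical identity
  $g^2 = h_1^3 - 64h_2^3$ (see \cite[Part I, Chapter II]{Kle84}).
  Let $\lambda$ be the linear functional on sextic forms that takes the values
  $-8$, $1$, $1$ on $x^6$, $x^3y^3$, $y^6$, respectively, and is zero on all
  other monomials.
  Then, $\lambda$ vanishes on all sextics in $(h_1,h_2)$, while
  $\lambda(g) = -36$.
  We therefore have a $(2,2)$-triple of dimension $2$.
\end{example}

\subsection{Doubling}
The following construction lowers $s$ by one, at the cost of doubling the
dimension.

\begin{proposition}\label{prop:doubling}
  Assume that $\FF$ is algebraically closed.
  Let $(S,h,g)$ be a $(k,s)$-triple of dimension $N$ with $s \ge 3$, and let
  $(S',h',g')$ be a copy of it in new variables.
  Then, there exists $c \in \FF^\times$ such that the ring $S \otimes_\FF S'$,
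  the system of parameters $h_1,\ldots,h_N,h'_1,\ldots,h'_N$, and the form
  \[
    \tilde{g} = g^2 + cgg' + g'^2
  \]
  constitute a $(k,s-1)$-triple of dimension $2N$.
\end{proposition}
\begin{proof}
  Set $m = s-1$.
  The coefficient of $X^mY^m$ in $(X^2+cXY+Y^2)^m$ is
  \[
    p_m(c) = \sum_{j=0}^{\lfloor m/2 \rfloor}
    \frac{m!}{j!\,j!\,(m-2j)!}\,c^{m-2j}.
  \]
  Since $m \ge 2$ and the characteristic is zero, the polynomial $p_m$ has at
  least two nonzero terms.
  It therefore has a nonzero root $c \in \FF$.
  For this $c$, the power $\tilde{g}^m$ is a linear combination of products
  $g^ig'^{2m-i}$ with $i \ne m$.
  Each of these is divisible by $g^s$ or by $g'^s$.
  Thus, $\tilde{g}^m$ lies in the ideal generated by the $(k+1)$-st powers of
  the $h_i$ and the $h'_i$.

  The ideal $(h_1,\ldots,h_N,h'_1,\ldots,h'_N)$ is homogeneous for the natural
  bigrading on $S \otimes_\FF S'$.
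  Since $g$ has positive degree, $cgg'$ is a bihomogeneous component of
  $\tilde{g}$.
  This component does not lie in the ideal, and hence neither does $\tilde{g}$.
\end{proof}

\subsection{From triples to counterexamples}
\begin{proposition}\label{prop:sum}
  Let $(S,h,g)$ be a $(k,2)$-triple of dimension $N$, and set $n = kN$.
  In the polynomial ring $S^{\otimes k}$, let $g_1,\ldots,g_k$ be the copies of
  $g$, let $f_1,\ldots,f_n$ be the copies of $h_1,\ldots,h_N$, and set
  $f_0 = g_1+\cdots+g_k$.
  Then, we have
  \[
    (f_0f_1\cdots f_n)^k \notin
    \bigl(f_0^{k+1},f_1^{k+1},\ldots,f_n^{k+1}\bigr).
  \]
\end{proposition}
\begin{proof}
  Set $\fa = (f_1,\ldots,f_n)$ and $\fb = (f_1^{k+1},\ldots,f_n^{k+1})$.
  Since $g_i^2 \in \fb$ for every $i$, we have
  \[
    f_0^{k+1} \in \fb \qquad \text{and} \qquad
    f_0^k \equiv k!\,g_1g_2\cdots g_k \pmod{\fb}.
  \]
  As $\fb \subseteq \fa$ and $g_1g_2\cdots g_k \notin \fa$, it follows that
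  $f_0^k \notin \fa$.
  The ring $S^{\otimes k}$ is free over the polynomial subring
  $\FF[f_1,\ldots,f_n]$, and so $\fb : (f_1\cdots f_n)^k = \fa$.
  Thus, $(f_0f_1\cdots f_n)^k$ does not lie in $\fb = \fb + (f_0^{k+1})$.
\end{proof}

\section{Proof of the lower bound}\label{sect:lowerproof}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
  Suppose that \eqref{eq:membership} fails for $f_0,\ldots,f_n$ in a polynomial
  ring $S$.
  Then, it also fails for $f_0,\ldots,f_n,y^e$ in $S[y]$ for every $e \ge 1$,
  because $y^{ke} \notin (y^{(k+1)e})$.
  In each statement, it is therefore enough to treat the smallest value of $n$.

  We start with $(\ref{thm:lowerpoly})$.
  The case when $k = 2$ and $n = 4$ follows from Example \ref{ex:tetrahedral} and
  Proposition \ref{prop:sum}.
  Now set $M = k2^k$, and assume first that $\FF$ is algebraically closed.
  Applying Proposition \ref{prop:doubling} $k$ times to Example
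  \ref{ex:onevariable} gives a $(k,2)$-triple of dimension $2^k$.
  By Proposition \ref{prop:sum}, we obtain forms $f_0,\ldots,f_M$ in
  $\FF[x_1,\ldots,x_M]$ for which \eqref{eq:membership} fails, where
  \begin{equation}\label{eq:degrees}
    \deg(f_0) = e \coloneqq (k+1)2^k \qquad \text{and} \qquad
    f_i = x_i^{k+2} \quad \text{for } 1 \le i \le M.
  \end{equation}

  If $\FF$ is arbitrary, then these forms are defined over a finite extension
  $L = \FF(\xi)$.
  Let $q$ be the minimal polynomial of $\xi$ over $\FF$.
  By homogeneity, \eqref{eq:membership} still fails in
  $B = L[x_1,\ldots,x_M]/(x_1,\ldots,x_M)^N$ for large $N$.
  Consider the $\FF$-algebra map
  \[
    \rho\colon \FF[x_1,\ldots,x_M] \longrightarrow B, \qquad
    x_1 \longmapsto \xi + x_1, \qquad
    x_i \longmapsto x_i \quad \text{for } i \ge 2.
  \]
  Its image surjects onto the residue field $L$ of $B$.
  The image also contains $q(\xi+x_1),x_2,\ldots,x_M$, which generate the
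  maximal ideal of $B$ since $q'(\xi) \ne 0$.
  As this ideal is nilpotent, $\rho$ is surjective.
  Any preimages of $f_0,\ldots,f_M$ under $\rho$ are then polynomials over $\FF$
  for which \eqref{eq:membership} fails.\smallskip

  We now prove $(\ref{thm:lowerforms})$, starting from the forms in
  \eqref{eq:degrees}.
  Adjoin variables $y_{i,r}$ for $1 \le i \le M$ and $0 \le r \le k$, so that
  there are $n = (k+2)M$ variables in total.
  Since $0 \le e-(k+2) \le (k+1)2^k$, we can choose a monomial $\mu_i$ of degree
  $e-(k+2)$ in $y_{i,0},\ldots,y_{i,k}$ whose exponents are all at most $2^k$.
  Consider the $n+1$ forms
  \[
    f_0, \qquad \mu_1f_1,\ldots,\mu_Mf_M, \qquad
    y_{i,r}^e \quad (1 \le i \le M,\ 0 \le r \le k),
  \]
  all of which have degree $e$.
  Their $(k+1)$-st powers lie in the sum of the two ideals
  \[
    \fb = \bigl(f_0^{k+1},\ldots,f_M^{k+1}\bigr) \qquad \text{and} \qquad
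    \fb' = \bigl(y_{i,r}^{(k+1)e}\bigr)_{i,r}.
  \]
  The $k$-th power of their product is $(f_0\cdots f_M)^k\mu$, where $\mu$ is a
  monomial in the $y_{i,r}$ whose exponents are at most $k2^k + ke < (k+1)e$.
  Thus, $(f_0\cdots f_M)^k \notin \fb$ and $\mu \notin \fb'$.
  We conclude that $(f_0\cdots f_M)^k\mu \notin \fb+\fb'$, and so
  \eqref{eq:membership} fails for these forms.
\end{proof}

\end{document}
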